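\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\sn}{\mathsf s}
\newcommand{\cn}{\mathsf c}
\newcommand{\p}{\partial}

\title{Nonregular Separation with Any Number of Side Conditions,\\ the Generalized Robertson Condition\\ and Spaces of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
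Broadbridge, Chanu and Miller characterized orthogonal separation of the Hamilton--Jacobi equation with one quadratic side condition in terms of generalized St\"ackel matrices and conditional constants of the motion. We extend this characterization to any number of side conditions, whose form is not prescribed, and to $R$-separation of the Schr\"odinger equation. The obstruction to $R$-separation is the differential of a one-form, the trace of the structure functions of the side conditions. For a single side condition it vanishes exactly when the side condition can be rescaled to a Killing tensor. We use this to classify the coordinates that admit $R$-separation with one side condition on Euclidean spaces, spheres and hyperbolic spaces of every dimension. They form two families, and the Helmholtz equation $R$-separates in both.
\end{abstract}

\section{Introduction}

Our starting point is the theory of separation with a side condition of Broadbridge, Chanu and Miller \cite{BCM}. It concerns the Hamilton--Jacobi and Schr\"odinger equations
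\[
\cH\equiv\sum_{i=1}^N g^{ii}(\p_iu)^2+V=E,\qquad H\Psi\equiv(\Delta+V)\Psi=E\Psi
\]
in orthogonal coordinates on an $N$-dimensional pseudo-Riemannian manifold. In the terminology of Kalnins and Miller \cite{KMnonreg}, separation is regular if there are $N$ separation constants, $E$ included, and nonregular if there are fewer. The main result of \cite{BCM} (Theorems 1--3 there) treats the maximal nonregular case of $N-1$ constants, for solutions of the Hamilton--Jacobi equation that obey a given diagonal quadratic side condition. Such separation comes from a St\"ackel matrix with one arbitrary column, and it is characterized by $N$ quadratic functions in involution modulo the side condition.

Three matters were left open. For several side conditions the construction is indicated in \cite[Remark 2]{BCM}, but there is no converse. For the Schr\"odinger equation there is an obstruction, a generalized Robertson condition, whose geometric meaning is asked for in \cite[Section 9]{BCM}. The same section asks for a classification on Euclidean spaces and spheres. We settle the first two in all dimensions and signatures, and the third for the Helmholtz and Schr\"odinger equations with one side condition.

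The regular theory is due to St\"ackel, Robertson, Eisenhart \cite{Eis} and Kalnins and Miller \cite{KM80,KM84}; for constant curvature see \cite{BKM,Kal}. Separation at a fixed energy is treated in \cite{BCR,CR,KM83}, and a different generalization of the Robertson condition, for separation in blocks, in \cite{DKN}. Two other works come closest to ours. Chanu's criterion, presented in \cite[Proposition 1]{CJM}, decides whether a partial differential equation separates on a given constraint manifold in given coordinates. Sym and Szereszewski \cite[Theorem 3]{SS}, following Darboux, give a coordinate test for $R$-separation that ignores the number of separation constants. We use their test, and their observation that it is linear in the potentials of the separation equations.

Section \ref{review} reviews regular separation. In Section \ref{minimal} we compute the side conditions that a coordinate system forces. Section \ref{classical} contains the characterization for the Hamilton--Jacobi equation with $r$ side conditions, $0\le r\le N-1$ (Theorem \ref{thmHJ}). In Section \ref{quantum} we find the generalized Robertson condition and the operator characterization (Theorem \ref{thmS}). We also show that a single side condition always comes from a true symmetry operator, and we extend the two-dimensional ``no go'' theorem of \cite{BCM} to all dimensions (Theorem \ref{thmone}). Section \ref{constant} gives the classification in constant curvature (Theorem \ref{thmclass}). Examples and open questions follow.

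All data are real analytic. All statements are local and hold near a generic point, that is, near each point of an open dense set. There is no summation convention.

\section{Review of regular orthogonal separation}\label{review}

In orthogonal coordinates put $G_i=g^{ii}$, $h_i=-\frac12\log|G_i|$ and $\cG=\sum_iG_ip_i^2$, so that $\cH=\cG+V$. Indices after a comma denote partial derivatives, and $\{\cH,\cL\}=\sum_i(\p_{p_i}\cH\,\p_i\cL-\p_i\cH\,\p_{p_i}\cL)$. We have
\begin{equation}\label{Gamma}
\Delta=\sum_iG_i(\p_i^2+\Gamma_i\p_i),\qquad \Gamma_i=\p_i\log\big(\sqrt{|g|}\,|G_i|\big),\qquad \p_j\Gamma_i-\p_i\Gamma_j=2(h_j-h_i)_{,ij},
\end{equation}
and we set $\Gamma=\sum_i\Gamma_i\,dx^i$. A \emph{multiplier} is a function of the form $\sum_iG_iv_i(x^i)$. The St\"ackel operators
\[
C_{ij}=\p_i\p_j+2h_{i,j}\p_i+2h_{j,i}\p_j,\qquad i\ne j,
\]
act on functions, and on quadratic forms in the momenta through their coefficients. We use the following classical facts; see \cite{BCR,Eis,KM80,KM83} and \cite[Sections 2 and 3]{BCM}.

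\begin{enumerate}
\item[(S1)] The coordinates are \emph{St\"ackel}, meaning that $(G_i)$ is a row of the inverse of a matrix $(s_{ia}(x^i))$, if and only if all $C_{ij}\cG$ vanish. In that case there is a diagonal Killing tensor with simple eigenvalues, and $U$ is a multiplier if and only if all $C_{ij}U$ vanish.
\item[(S2)] If $T$ is the inverse of such a matrix, the functions $\sum_iT^{ai}(p_i^2+v_i(x^i))$ are in involution, and the operators $\sum_iT^{ai}(\p_i^2+v_i(x^i))$ commute.
\item[(S3)] The coordinates are \emph{conformally St\"ackel}, meaning St\"ackel for some metric $Ug$, if and only if $C_{ij}\cG=\nu_{ij}\cG$ for some functions $\nu_{ij}$. On a surface these are the isothermal coordinates, up to reparametrization of each coordinate.
\end{enumerate}

The St\"ackel operators $\hat C_{ij}$ of $Ug$ satisfy $U\hat C_{ij}(\cG/U)=C_{ij}\cG-\cG\,C_{ij}(U)/U$. Hence, in conformally St\"ackel coordinates,
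\begin{equation}\label{D}
Ug\ \text{is St\"ackel}\iff D_{ij}U\equiv C_{ij}U-\nu_{ij}U=0\quad\text{for all } i\ne j.
\end{equation}
This condition is linear in $U$. Finally, for distinct $i,j,l$ put $Q^l_{ij}=h_{l,i}h_{l,j}-h_{i,j}h_{l,i}-h_{j,i}h_{l,j}$. In any orthogonal coordinates the St\"ackel operators and the curvature tensor satisfy
\begin{equation}\label{curv}
C_{ij}(G_l)/G_l=-2h_{l,ij}+4Q^l_{ij},\qquad R^l{}_{ilj}=-h_{l,ij}-Q^l_{ij}.
\end{equation}

\section{The side conditions determined by a coordinate system}\label{minimal}

Fix orthogonal coordinates. The diagonal quadratic forms $K=\sum_i\rho_iG_ip_i^2$ make up a vector bundle of rank $N$, and the $\rho_i$ are the eigenvalues of $K$. Define a connection on this bundle by
\begin{equation}\label{conn}
\nabla_iK=\p_iK-\rho_i\p_i\cG=\sum_j\big(\p_i\rho_j-2(\rho_j-\rho_i)h_{j,i}\big)G_jp_j^2 .
\end{equation}
Direct differentiation gives
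\begin{equation}\label{connfacts}
\{\cG,K\}=2\sum_iG_ip_i\nabla_iK,\qquad [\nabla_i,\nabla_j]K=(\rho_i-\rho_j)\,C_{ij}\cG .
\end{equation}
The monomials $p_ip_l^2$ are distinct for distinct ordered pairs $(i,l)$. Therefore
\begin{equation}\label{mono}
\sum_lF_lp_l^2=0,\quad F_l\ \text{linear in the momenta}\quad\Longrightarrow\quad\text{all } F_l=0 .
\end{equation}
In particular $K$ is a Killing tensor exactly when $\nabla K=0$. These are Eisenhart's equations.

For a column $\phi=(\phi_i)$ of functions put $\langle K,\phi\rangle=\sum_i\rho_iG_i\phi_i$. Let $\cS$ be the real vector space of columns such that each $\phi_i$ depends on $x^i$ alone and $\langle\cG,\phi\rangle$ is constant. Let $\cN_0$ be the subbundle spanned by the forms $C_{ij}\cG$ and all their iterated $\nabla$-derivatives.

\begin{proposition}\label{propmin}
Evaluation at a point maps $\cS$ isomorphically onto the annihilator of $\cN_0$ at that point.
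\end{proposition}

\begin{proof}
We have
\[
\p_i\langle K,\phi\rangle-\langle\nabla_iK,\phi\rangle=\sum_{j\ne i}(\rho_j-\rho_i)G_j\p_i\phi_j+\rho_i\,\p_i\langle\cG,\phi\rangle .
\]
So $\cS$ is the space of parallel sections of the dual bundle, and evaluation is injective. A parallel section annihilates the image of the curvature, hence each $C_{ij}\cG$ by \eqref{connfacts}. By differentiation it annihilates $\cN_0$. Conversely, $\cN_0$ is $\nabla$-invariant and the quotient by it is flat. Thus its annihilator has a basis of parallel sections.
\end{proof}

\section{Nonregular separation $\Leftrightarrow$ generalized St\"ackel form}\label{classical}

Let $0\le r\le N-1$ and $k=N-r$. In this section and the next, $1\le a,b\le N$ and $1\le\alpha\le k<c\le N$. A \emph{generalized St\"ackel matrix with $r$ arbitrary columns} for $g$ is an invertible matrix $S=(s_{ia})$ such that $s_{i\alpha}=s_{i\alpha}(x^i)$ and such that $T=S^{-1}$ has first row $T^{1i}=G_i$. Its first $k$ columns lie in $\cS$.

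Let $e_1,\dots,e_N$ be an orthogonal frame, with momenta $\pi_i=\langle p,e_i\rangle$. Coordinates are \emph{adapted} to the frame if each $\p_i$ is proportional to $e_i$. Solutions $u$ may be complex valued, because $(\p_iu)^2$ may be negative.

\begin{theorem}\label{thmHJ}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are adapted coordinates in which $\cH=E$ has solutions $u=\sum_iu^{(i)}(x^i;\lambda_1,\dots,\lambda_k)$, with $\lambda_1=E$, such that the matrix $(\p^2u/\p x^i\p\lambda_\alpha)$ has rank $k$.
\item[(b)] There are adapted coordinates in which $g$ has a generalized St\"ackel matrix with $r$ arbitrary columns and $V$ is a multiplier.
\item[(c)] There are functions $\cL^a=\sum_iT^{ai}\pi_i^2+W^a$, with $\cL^1=\cH$ and $\det T\ne0$, such that
\begin{equation}\label{inv}
\{\cL^a,\cL^b\}=\sum_{c>k}F^{ab}_c\cL^c
\end{equation}
for some functions $F^{ab}_c$ linear in the momenta.
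\end{enumerate}
If adapted coordinates are known to exist, it suffices to require \eqref{inv} for $a=1$.
\end{theorem}

We then say that $\cH$ \emph{separates with $r$ side conditions}, namely $\cL^{k+1}=\dots=\cL^N=0$. No side condition is given in advance in (a), and no coordinates are given in (c).

\begin{proof}
(a)$\Rightarrow$(b). Put $u_i=\p_iu$ and fix a generic $\lambda$. Differentiating $\sum_iG_iu_i^2+V=\lambda_1$ in $\lambda_\alpha$ shows that the column $(\p u_i^2/\p\lambda_\alpha)_i$ lies in $\cS\otimes\mathbb C$ and that its pairing with $\cG$ is $\delta_{1\alpha}$. These $k$ columns are independent, since each $u_i$ is either nonzero at a generic point or identically zero in $(x,\lambda)$. So $\dim\cS\ge k$, and $\langle\cG,\cdot\rangle$ does not vanish on $\cS$.

Choose independent $s_1,\dots,s_k\in\cS$ with $\langle\cG,s_\alpha\rangle=\delta_{1\alpha}$. They are pointwise independent by Proposition \ref{propmin}. Complete them to a basis by $r$ columns annihilated by $\cG$. This gives $S$. Moreover $V=\sum_iG_i\operatorname{Re}(\lambda_1s_{i1}-u_i^2)$ is a multiplier.

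(b)$\Rightarrow$(a). If $V=\sum_iG_iv_i(x^i)$, solve $u_i^2=\sum_\alpha s_{i\alpha}\lambda_\alpha-v_i$.

(b)$\Rightarrow$(c). Put $\cL^a=\sum_iT^{ai}(p_i^2+v_i)$. Let $\tilde S$ be obtained from $S$ by freezing the last $r$ columns at the base point. It is a St\"ackel matrix, so the corresponding functions $\tilde\cL^a$ are in involution by (S2). The first $k$ columns of $S^{-1}\tilde S$ are those of the identity matrix. Hence
\begin{equation}\label{freeze}
\cL^\alpha=\tilde\cL^\alpha+\sum_{d>k}m^\alpha_d(x)\tilde\cL^d,\qquad \cL^c=\sum_{d>k}m^c_d(x)\tilde\cL^d,\qquad\det(m^c_d)\ne0 .
\end{equation}
The Leibniz rule now gives \eqref{inv}.

(c)$\Rightarrow$(b). Let $S=T^{-1}$. For constants $\lambda_a$ with $\lambda_{k+1}=\dots=\lambda_N=0$ put
\[
\cZ_i=\sum_as_{ia}(\cL^a-\lambda_a)=\pi_i^2-\phi_i,\qquad \phi_i=\sum_\alpha s_{i\alpha}\lambda_\alpha-v_i,\qquad v_i=\sum_as_{ia}W^a .
\]
By \eqref{inv} and the Leibniz rule, $\{\cZ_i,\cZ_j\}=\sum_lF_l\cZ_l$ with $F_l$ linear in the momenta. The cubic terms read $4\pi_i\pi_j\{\pi_i,\pi_j\}=\sum_lF_l\pi_l^2$. The right side contains no product of three distinct momenta, so $[e_i,e_j]$ lies in the span of $e_i$ and $e_j$. By the Frobenius theorem each $e_l^\perp$ is the kernel of a differential $dx^l$. This gives adapted coordinates.

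Now repeat the construction with $e_i=\p_i$. For $i\ne j$ the bracket
\[
\{\cZ_i,\cZ_j\}=2p_j\p_j\phi_i-2p_i\p_i\phi_j
\]
has no cubic terms, so it vanishes by \eqref{mono}. Thus $\phi_i$ depends on $x^i$ alone for every $\lambda$, and so do $s_{i\alpha}$ and $v_i$. Since $V=\sum_iG_iv_i$, we have (b).

For the last assertion, note that $\cH-\lambda_1=\sum_iG_i\cZ_i$. So \eqref{inv} for $a=1$ already gives $\sum_iG_i\{\cZ_i,\cZ_j\}=\sum_lF_l\cZ_l$. This sum vanishes by \eqref{mono}, and its coefficient of $p_i$ is $-2G_i\p_i\phi_j$ for $i\neq j$.
\end{proof}

Write $K^a=\sum_iT^{ai}p_i^2$. The span $\cN$ of $K^{k+1},\dots,K^N$ is the annihilator of $s_1,\dots,s_k$. Proposition \ref{propmin} therefore gives the least possible number of side conditions.

\begin{corollary}\label{cormin}
In given orthogonal coordinates, $\cG$ separates with $r$ side conditions if and only if $\cG\notin\cN_0$ and $\operatorname{rank}\cN_0\le r$. In that case $\cN_0\subset\cN$ for every choice of the side conditions.
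\end{corollary}

\section{The generalized Robertson condition for the Helmholtz\\ or Schr\"odinger equation}\label{quantum}

\subsection{Any number of side conditions}

Suppose that $\cH$ separates with $r$ side conditions. We define the \emph{modular form} $\theta$ of the side conditions by taking a trace in \eqref{inv}:
\begin{equation}\label{theta}
\sum_{c>k}F^{1c}_c=2\,g^{-1}(\theta,p).
\end{equation}
The $F^{ab}_c$ are unique by \eqref{mono}, and no coordinates enter the definition. If the side conditions are recombined by an invertible matrix $M(x)$, then $\theta$ changes by $d\log|\det M|$. Hence $\theta$ is closed if and only if the side conditions can be normalized so that $\theta=0$.

\begin{proposition}\label{proptheta}
In adapted coordinates, $\Gamma=d\log\big(\sqrt{|g|}\,|\det T|\big)-\theta$.
\end{proposition}

\begin{proof}
Since $s_\alpha$ is parallel and $\langle K^a,s_\alpha\rangle$ is constant, $\langle\nabla_iK^a,s_\alpha\rangle=0$. Thus $\nabla_iK^a=\sum_c\langle\nabla_iK^a,s_c\rangle K^c$. By \eqref{connfacts}, $\theta_i=\sum_c\langle\nabla_iK^c,s_c\rangle$, and we may add the vanishing terms with index $\alpha$. So
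\[
\theta_i=\sum_{a,j}s_{ja}\Big(\p_iT^{aj}-\frac{T^{ai}}{G_i}\p_iG_j\Big)=\p_i\log|\det T|-\p_i\log|G_i| .
\]
Now compare with \eqref{Gamma}.
\end{proof}

We say that $H\Psi=E\Psi$ is \emph{$R$-separable with $r$ side conditions} if there are a real function $R(x)$ and real equations
\begin{equation}\label{odes}
\psi_i''+f_i(x^i;\lambda)\psi_i'=q_i(x^i;\lambda)\psi_i,\qquad \lambda=(\lambda_1,\dots,\lambda_k),\qquad\operatorname{rank}(\p q_i/\p\lambda_\alpha)=k,
\end{equation}
such that $\Psi=e^R\prod_i\psi_i$ satisfies $H\Psi=\lambda_1\Psi$ for every choice of solutions $\psi_i$.

Given an orthogonal frame, let $\Pi_i$ be the orthogonal projection onto $e_i$, and put $\Delta_i=\operatorname{div}\circ\,\Pi_i\circ\operatorname{grad}$. Then $\Delta=\sum_i\Delta_i$. In adapted coordinates, $\Delta_i=G_i(\p_i^2+\Gamma_i\p_i)$.

\begin{theorem}\label{thmS}
The following are equivalent.
\begin{enumerate}
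\item[(a)] There are adapted coordinates in which $H\Psi=E\Psi$ is $R$-separable with $r$ side conditions.
\item[(b)] There are adapted coordinates in which $\cG$ separates with $r$ side conditions whose modular form is zero, and $V+e^{-R}\Delta(e^R)$ is a multiplier, where
\begin{equation}\label{Rfactor}
e^{-2R}=\sqrt{|g|}\,|\det T| .
\end{equation}
\item[(c)] There are operators $L^a=\sum_i\rho^a_i\Delta_i+W^a$, with $L^1=H$ and $\det(\rho^a_i)\ne0$, such that
\[
[L^a,L^b]=\sum_{c>k}F^{ab}_cL^c
\]
for some differential operators $F^{ab}_c$ of order at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We begin as in \cite[Theorem 3]{SS}. Substituting $\Psi$ gives
\[
\sum_iG_i\Big((\Gamma_i+2\p_iR-f_i)\frac{\psi_i'}{\psi_i}+q_i\Big)+V+e^{-R}\Delta(e^R)=\lambda_1 .
\]
The values of $\psi_i'/\psi_i$ at a point are arbitrary, so $f_i=\Gamma_i+2\p_iR$. In particular $f_i$ does not depend on $\lambda$. Absorb the factors $\exp(-\frac12\int f_i\,dx^i)$ into $e^R$. This changes $q_i$ only by a function of $x^i$, and it gives
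\[
f_i=0,\qquad \Gamma=-2\,dR,\qquad \sum_iG_iq_i+V+e^{-R}\Delta(e^R)=\lambda_1 .
\]
Apply the first step in the proof of Theorem \ref{thmHJ} with $q_i$ in place of $u_i^2$. It gives a generalized St\"ackel matrix, and it shows that $V+e^{-R}\Delta(e^R)$ is a multiplier. By Proposition \ref{proptheta}, $\theta$ is closed. After we normalize it to zero, the same proposition gives \eqref{Rfactor} up to a constant factor.

(b)$\Rightarrow$(c). Here $\Gamma=-2\,dR$, so the operator $e^{-R}He^R$ equals $\sum_iG_i(\p_i^2+v_i(x^i))$. The operators
\begin{equation}\label{ops}
L^a=e^R\sum_iT^{ai}(\p_i^2+v_i)\,e^{-R}
\end{equation}
have the required form. By (S2) they are related to commuting operators $\tilde L^a$ as in \eqref{freeze}. The commutation relations follow from the identity
\begin{equation}\label{leib}
[mL,m'L']=mm'[L,L']+m[L,m']L'-m'[L',m]L,
\end{equation}
valid for functions $m,m'$.

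(c)$\Rightarrow$(a). The principal symbols satisfy Theorem \ref{thmHJ}(c), so there are adapted coordinates. With $T^{ai}=\rho^a_iG_i$, and with $S$ and $\lambda$ as before, put
\[
Z_i=\sum_as_{ia}(L^a-\lambda_a)=\p_i^2+\Gamma_i\p_i-\phi_i .
\]
By \eqref{leib}, $[Z_i,Z_j]=\sum_lF_lZ_l$ with $F_l$ of order at most one. For $i\ne j$ the left side is $2(\p_i\Gamma_j-\p_j\Gamma_i)\p_i\p_j$ plus terms of lower order. So the $F_l$ are functions by \eqref{mono}, and the coefficient of $\p_l^2$ then shows that $F_l=0$.

Thus the $Z_i$ commute and $\Gamma$ is closed, say $\Gamma=-2\,dR$. The operators $e^{-R}Z_ie^R=\p_i^2-q_i$ also commute, whence $\p_jq_i=0$ for $j\ne i$. Finally, $\p q_i/\p\lambda_\alpha=s_{i\alpha}$ and $H-\lambda_1=\sum_iG_iZ_i$. This is (a).
\end{proof}

\begin{corollary}[generalized Robertson condition]\label{corRob}
Suppose that $\cG$ separates with $r$ side conditions. There is a scalar potential for which $H\Psi=E\Psi$ is $R$-separable with $r$ side conditions in the same coordinates if and only if $d\theta=0$. There is one for which $R=0$ if and only if, in addition,
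\begin{equation}\label{ricci}
\operatorname{Ric}_{ij}=-\frac14\sum_{l\ne i,j}\frac{C_{ij}G_l}{G_l},\qquad i\ne j .
\end{equation}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thmS}, because $d\theta=-d\Gamma$ does not depend on the choice of side conditions. Since $f_i=\Gamma_i+2\p_iR$, we can take $R=0$ exactly when $\p_j\Gamma_i=0$ for $j\ne i$. If $\Gamma$ is closed, \eqref{Gamma} gives $\p_j\Gamma_i=\sum_{l\ne i,j}h_{l,ij}$. Then \eqref{curv} gives $\operatorname{Ric}_{ij}=-\frac32\p_j\Gamma_i-\frac14\sum_{l\ne i,j}C_{ij}(G_l)/G_l$.
\end{proof}

For $r=0$ the modular form vanishes, and \eqref{ricci} is Eisenhart's condition $\operatorname{Ric}_{ij}=0$.

\subsection{One side condition and a ``no go'' theorem in all dimensions}

Let $r=1$ and $K=K^N=\sum_i\rho_iG_ip_i^2$. By Corollary \ref{cormin} there are functions $\mu_{ij}$ with
\begin{equation}\label{mu}
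C_{ij}\cG=\mu_{ij}K .
\end{equation}

\begin{theorem}\label{thmone}
For $r=1$ the following are equivalent: $d\theta=0$; some nonzero function times $K$ is a Killing tensor; $(\rho_i-\rho_j)\mu_{ij}=0$ for all $i\ne j$.

If $H\Psi=E\Psi$ is $R$-separable with one side condition $L^N\Psi=0$, then $L^N$ can be normalized so that $[H,L^N]=0$. If moreover $K$ has simple eigenvalues, then the equation admits regular $R$-separation in the same coordinates.
\end{theorem}

\begin{proof}
We have $\nabla_iK=\theta_iK$. So $e^{-\chi}K$ is parallel exactly when $\theta=d\chi$. By \eqref{connfacts}, $\p_i\theta_j-\p_j\theta_i=(\rho_i-\rho_j)\mu_{ij}$. This proves the equivalences.

Now normalize $\theta$ to zero, and put $\ell_j=\rho_jG_j$ and $X_j=\p_j^2+v_j(x^j)$. By \eqref{ops},
\[
e^{-R}[H,L^N]e^R=\sum_{i,j}G_i\Big(2(\p_i\ell_j-\rho_i\p_iG_j)\p_i+\p_i^2\ell_j-\rho_i\p_i^2G_j\Big)X_j .
\]
This vanishes, because $\nabla K=0$ gives $\p_i\ell_j=\rho_i\p_iG_j$ and $\p_i\rho_i=0$. If the eigenvalues are simple, all $\mu_{ij}$ vanish and the coordinates are St\"ackel. Then Theorem \ref{thmS}(b) holds with $r=0$ and the same $R$, since $\Gamma=-2\,dR$.
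\end{proof}

For $N=2$ the eigenvalues are always simple, because $K$ is not proportional to $\cG$. Thus Theorem \ref{thmone} contains the ``no go'' theorem \cite[Theorem 4]{BCM}.

\section{Maximal nonregular $R$-separation on spaces of constant curvature}\label{constant}

\subsection{The two families}

In this section $g$ is Riemannian, of constant curvature $\kappa$. If $g=g_B+w^2g_F$ is a warped product, then $g_B$ has curvature $\kappa$ and $\operatorname{Hess}w=-\kappa wg_B$. Moreover
\[
\kappa_F=|dw|^2+\kappa w^2
\]
is constant and is the curvature of $g_F$ \cite[Chapter 7]{ON}. We assign these curvatures to one-dimensional factors as well. Coordinates on a product are always composed of coordinates on its factors. Consider the following two constructions.

\medskip\noindent\textbf{Type I.} The metric is $g=g_B+w^2g_F$ with $\dim B,\dim F\ge1$. The coordinates are St\"ackel on $B$ and conformally St\"ackel on $F$. No relation between $w$ and the coordinates on $B$ is required. The side condition is $K=\cG_F$.

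\medskip\noindent\textbf{Type II.} The metric is $g=g_B+\sigma^2(g_A+w^2g_F)$, where $\sigma$ is a function on $B$ and $w$ a function on $A$. Here $\dim A=2$ and $\dim F\ge1$, while $B$ may be a point, in which case $\sigma=1$. The curvatures $\kappa_0$ of $g_A$ and $\kappa_1=|dw|^2+\kappa_0w^2$ of $g_F$ are both nonzero. The coordinates are St\"ackel on $B$ and on $F$, and $\sigma^{-2}$ is a multiplier on $B$ unless $B$ is a point. The coordinates on $A$ are St\"ackel for the metric
\begin{equation}\label{hatg}
\hat g=(\kappa_1w^{-2}-\kappa_0)\,g_A=|d\log w|^2g_A,
\end{equation}
which, as we shall see, has curvature $-1$. The side condition is $K=\kappa_1(\cG_A+w^{-2}\cG_F)-\kappa_0\cG_F$.

\begin{theorem}\label{thmclass}
Suppose that orthogonal coordinates on a Riemannian space of constant curvature are not St\"ackel. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $V$, the equation $(\Delta+V)\Psi=E\Psi$ is $R$-separable with one side condition.
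\item[(b)] The Helmholtz equation $\Delta\Psi=E\Psi$ is $R$-separable with one side condition.
\item[(c)] The coordinates are of type I or of type II.
\end{enumerate}
\end{theorem}

Thus the problem reduces to regular separation, ordinary or conformal, in lower dimensions. We shall use the following formula, which is immediate for any warped product $\cG=\cG_B+w^{-2}\cG_F$:
\begin{equation}\label{warpC}
C_{ij}\cG=\begin{cases}C_{ij}\cG_B+C_{ij}(w^{-2})\,\cG_F,& i,j\in B,\\ w^{-2}C_{ij}\cG_F,& i,j\in F,\\ 0,& i\in B,\ j\in F.\end{cases}
\end{equation}
Note also that $\{\cG,\cG_F\}=0$.

\subsection{Two lemmas on conformally St\"ackel coordinates}

We use these published results.
\begin{enumerate}
\item[(E)] On a domain in $\mathbb R^n$, $n\ge3$, every trace-free conformal Killing 2-tensor is a linear combination of products of conformal Killing vectors. It is the symbol of operators $L,L'$ with $\Delta L=L'\Delta$ \cite[Proposition 1 and Theorem 2]{East}.
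\item[(K)] On a surface of constant curvature every Killing 2-tensor is a linear combination of products of Killing vectors. On any other surface the Killing 2-tensors, the metric included, form a space of dimension at most four. This goes back to Darboux and Koenigs; see \cite[Section 4]{Kru}.
\end{enumerate}

We also need some M\"obius geometry. The polynomials $P=a|\xi|^2+2b\cdot\xi+c$ on $\mathbb R^n$ carry the Lorentzian form $(P,P)=4(|b|^2-ac)$. For $P\neq0$ the metric $\gamma_P=P^{-2}|d\xi|^2$ has constant curvature $-(P,P)$, and its Killing vectors are M\"obius fields, which have degree at most two. M\"obius transformations permute these metrics and act on $P$, up to sign, as the Lorentz group. For a positive metric $\gamma_{P_0}$ of curvature $\kappa_0$, the solutions of $\operatorname{Hess}w=-\kappa_0w\gamma_{P_0}$ are
\begin{equation}\label{sphere}
w=P/P_0\ \text{ with }(P,P_0)=0,\qquad\text{and}\qquad \langle dw,dw'\rangle+\kappa_0ww'=(P,P')
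\end{equation}
for two solutions $w,w'$. One checks this with $P_0=1+\kappa_0|\xi|^2/4$.

\begin{lemma}\label{lemtwo}
Let $x^a$ be conformally St\"ackel coordinates on a domain in $\mathbb R^n$, $n\ge2$. Let $P,P'$ be orthogonal and linearly independent. Suppose that the coordinates are St\"ackel for $\gamma_P+\beta\gamma_{P'}$, with $\beta$ a nonzero constant, but not for $\gamma_P$. Then:
\begin{enumerate}
\item[1)] $n=2$, and the coordinates are not St\"ackel for any metric $\gamma_Q$;
\item[2)] $(P,P)(P',P')\ne0$ and $\beta=(P',P')/(P,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the linearity of \eqref{D}, the hypothesis is symmetric in $P$ and $P'$.

1) Suppose that $n\ge3$, or that $n=2$ and some $\gamma_Q$ is St\"ackel. After a M\"obius transformation, $P$ and $P'$ have degree exactly two. They are then irreducible over $\mathbb R$, hence coprime. By (S1) together with (E) or (K), there is a conformal Killing tensor $\cT$ that is diagonal in the $x^a$, has simple eigenvalues $\tau_a$, and has Cartesian components that are polynomials of degree at most four. So $\{|p|^2,\cT\}=2(\vartheta\cdot p)|p|^2$, where the one-form $\vartheta$ is polynomial of degree at most three.

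Let $h_a$ and $D_{ab}$ refer to the flat metric. By \eqref{conn} and \eqref{connfacts}, $\p_a\tau_a=\vartheta_a$, and $\delta=\tau_b-\tau_a$ satisfies $\p_a\delta=2h_{b,a}\delta$ and $\p_b\delta=2h_{a,b}\delta$. Since $\nu_{ab}=C_{ab}(G_a)/G_a=-2h_{a,ab}-4h_{a,b}h_{b,a}$, we get $\p_a\p_b(\delta U)=\delta D_{ab}U$ for every function $U$. Therefore
\[
\Omega(U)\equiv d\big(\cT\,dU+U\vartheta\big)=d\sum_a\p_a(\tau_aU)\,dx^a=\sum_{a<b}(\tau_b-\tau_a)D_{ab}U\,dx^a\wedge dx^b .
\]
By hypothesis, $\Omega(P^{-2})=-\beta\,\Omega(P'^{-2})$. In Cartesian coordinates the two sides are rational, with the coprime denominators $P^4$ and $P'^4$. So they are polynomial. They are also $O(|\xi|^{-2})$ at infinity, so they vanish. Thus $\gamma_P$ is St\"ackel, a contradiction.

2) One of two independent orthogonal vectors in a Lorentzian space is spacelike. After interchanging and rescaling, we may assume that $(P,P)=1$ and $(P',P')=\varepsilon\in\{1,-1,0\}$. We must show that $\beta=\varepsilon$. A M\"obius transformation takes the pair $P,P'$ to
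\[
\xi_2,\ \xi_1;\qquad \tfrac12(1-|\xi|^2),\ \tfrac12(1+|\xi|^2);\qquad \xi_2,\ 1,
\]
respectively. Put $\xi_1+i\xi_2=e^z$, $e^{iz}$ or $z$ in the three cases, with $z=t+iy$. Then $\gamma_P=\sn^{-2}|dz|^2$ and $\gamma_{P'}=\cn^{-2}|dz|^2$, where $\sn=\sin y$, $\sinh y$ or $y$, and $\cn=\sn'$. Note that $\cn^2+\varepsilon\sn^2=1$.

We may assume that $\zeta=x^1+ix^2$ is holomorphic in $z$. Put $f=(dz/d\zeta)^2$. The coordinates are St\"ackel for $U|dz|^2=U|f||d\zeta|^2$ exactly when $\operatorname{Im}\p_\zeta^2(U|f|)=0$, that is, when
\begin{equation}\label{koenigs}
\operatorname{Im}\big(2fU_{zz}+3f'U_z+f''U\big)=0 .
\end{equation}
Each holomorphic solution $f$ of \eqref{koenigs} gives a Killing tensor of $U|dz|^2$ with trace-free part $\operatorname{Re}(fp_z^2)$. By (K), these solutions form a real space of dimension at most three, unless the curvature is constant.

Let $\mathcal F$ be the three-dimensional space of solutions of $f'''=4\varepsilon f'$ that are real on the real axis. For $f\in\mathcal F$ we have $\operatorname{Im}f(z)=f'(t)\,\sn\cn$. So for $U=U(y)$, equation \eqref{koenigs} follows from
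\[
\sn\cn\,U''+3(\sn\cn)'U'-8\varepsilon\,\sn\cn\,U=0 .
\]
Both $\sn^{-2}$ and $\cn^{-2}$ satisfy this equation. The function $f$ of our coordinates is not in $\mathcal F$, since $\gamma_P$ is not St\"ackel. Hence \eqref{koenigs} has four independent solutions for
\[
U=\frac1{\sn^2}+\frac\beta{\cn^2}=\frac{1+(\beta-\varepsilon)\sn^2}{\sn^2\cn^2}.
\]
The curvature is therefore constant, that is, $(\log U)''$ is a constant multiple of $U$. This prevents the meromorphic function $U$ from having a complex zero. If $\beta\ne\varepsilon$, it has one where $\sn^2=1/(\varepsilon-\beta)$, because there $\cn^2=\beta/(\beta-\varepsilon)\ne0$. So $\beta=\varepsilon$.
\end{proof}

For $\varepsilon=\pm1$ these normal forms give $(P,P)\gamma_P+(P',P')\gamma_{P'}=4|dz|^2/\sn(2y)^2$, a metric of curvature $-1$. By \eqref{sphere}, the metric \eqref{hatg} is of this form.

On an $m$-dimensional space of curvature $\kappa$, let $Y=\Delta-\frac14m(m-2)\kappa$ be the conformal Laplacian. Call an operator \emph{separated} if conjugation by a positive function turns it into $\sum_iG_i(\p_i^2+v_i(x^i))$. The next lemma belongs to the regular theory (compare \cite{CCM,MRS}). We include a proof that covers every dimension.

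\begin{lemma}\label{lemY}
On a space of constant curvature, $Y$ is separated in every conformally St\"ackel coordinate system.
\end{lemma}

\begin{proof}
This is clear for $m\le2$, so let $m\ge3$. By the conformal covariance of the conformal Laplacian, we may pass to a conformal metric for which the coordinates are St\"ackel. Let $K$ be a diagonal Killing tensor of that metric with simple eigenvalues $\rho_i$.

Apply (E) to the trace-free part of $K$, and add a function times $Y$ to the resulting operator. We obtain a real operator $L$ with symbol $K$ such that $[Y,L]=FY$ for some operator $F$. Since $K$ is a Killing tensor, the commutator has order at most two, so $F$ is a function. Taking adjoints gives $[Y,L^*]=-YF$. Hence $\frac12(L+L^*+F)$ commutes with $Y$. This operator is self-adjoint and $\p_i\rho_i=0$, so it equals $\sum_i\rho_i\Delta_i+W$ for some function $W$.

By Proposition \ref{proptheta} with $r=0$, we have $\Gamma=-2\,dR$ for some $R$. Conjugation by $e^R$ gives commuting operators $\sum_iG_i\p_i^2+\hat V$ and $\sum_i\rho_iG_i\p_i^2+\hat W$. Their second-order parts commute by (S2), so $\p_i\hat W=\rho_i\p_i\hat V$. Cross-differentiating and using $\nabla K=0$, we find $(\rho_i-\rho_j)C_{ij}\hat V=0$. Thus $\hat V$ is a multiplier.
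\end{proof}

\subsection{Proof of Theorem \ref{thmclass}}

The implication (b)$\Rightarrow$(a) is trivial. Steps 1--3 prove (a)$\Rightarrow$(c), and Step 4 proves (c)$\Rightarrow$(b).

\medskip\noindent\emph{Step 1: the form of the metric.}
Assume (a). By Theorems \ref{thmS} and \ref{thmone}, $\Gamma$ is closed and \eqref{mu} holds with a Killing tensor $K$ that is not proportional to $\cG$. Also $\mu_{ij}=0$ whenever $\rho_i\ne\rho_j$. The coordinates are not St\"ackel, so some $\mu_{ij}$ is nonzero. Let $A$ be the set of all indices with the same eigenvalue as this pair, and put $n=|A|\ge2$. In Steps 1 and 2 we take $a,b\in A$ and $i,j\notin A$.

Since $\nabla K=0$, equation \eqref{conn} shows that $\eta_i=h_{a,i}$ does not depend on $a$. We also have $C_{ai}\cG=0$ and $R^l{}_{ali}=0$. As in Eisenhart's argument \cite{Eis}, the two formulas \eqref{curv} then give
\[
h_{l,ai}=0,\qquad Q^l_{ai}=0,\qquad l\ne a,i .
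\]
Taking $b\ne a$, we get $h_{a,ai}=\p_a\eta_i=h_{b,ai}=0$. Then $h_{i,ai}=0$ by \eqref{Gamma}, because $\Gamma$ is closed. So every $h_l$ is a function of the variables in $A$ plus a function of the other variables. For $l\in A$ the second summand can be taken to be the same function $\log\sigma$, with $\p_i\log\sigma=\eta_i$.

The equations $Q^b_{ai}=0$ and $Q^j_{ai}=0$ read
\begin{equation}\label{QQ}
h_{i,a}\,\eta_i=0,\qquad (h_{j,a}-h_{i,a})\,h_{j,i}=h_{j,a}\,\eta_i\quad(j\ne i).
\end{equation}
Group the indices $i\notin A$ according to the one-form $\sum_ah_{i,a}dx^a$. Let $B$ be the possibly empty class on which it is zero. Let $F_1,\dots,F_d$, $d\geq0$, be the other classes, on which it equals $d\log w_1,\dots,d\log w_d$. For $i\in F_s$, equations \eqref{QQ} give $\eta_i=0$, and then $h_{j,i}=0$ for $j\notin F_s$. For $i\in B$ and $j\in F_s$ they give $h_{j,i}=\eta_i$. Hence
\begin{equation}\label{iter}
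g=g_B+\sigma^2\Big(g_A+\sum_{s=1}^dw_s^2\,g_{F_s}\Big).
\end{equation}
Here $\sigma$ is a function on $B$, and $w_0=1,w_1,\dots,w_d$ are pairwise nonproportional functions on $A$.

The metric in parentheses has constant curvature $\kappa_0$, and so has $g_A$. Write $g_A=\gamma_{P_0}$. Then $\operatorname{Hess}w_s=-\kappa_0w_sg_A$ for $s\ge1$. A plane spanned by vectors tangent to two different fibres $F_s$, $F_t$ has curvature $-\langle dw_s,dw_t\rangle/(w_sw_t)$, which must equal $\kappa_0$. By \eqref{sphere}, $w_s^{-2}g_A=\gamma_{P_s}$, where $P_0,\dots,P_d$ are pairwise orthogonal and pairwise independent.

\medskip\noindent\emph{Step 2: the form of the side condition.}
Put $\cC_s=\cG_{F_s}$ for $s\ge1$, and $\cC_0=\cG_A+\sum_{s\ge1}w_s^{-2}\cC_s$. These are pointwise independent Killing tensors of $g$. The part of $K$ along $A$ is proportional to $\cG_A$. So \eqref{mu} gives $C_{ab}\cG_A=\nu_{ab}\cG_A$, and the coordinates on $A$ are conformally St\"ackel. With $D_{ab}$ referring to $g_A$, we have
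\begin{equation}\label{CA}
\sigma^2C_{ab}\cG=-D_{ab}(w_0^{-2})\,\cC_0+\sum_{s\ge1}D_{ab}(w_s^{-2})\,\cC_s .
\end{equation}
Some $\mu_{ab}$ is nonzero, so $K=-\alpha_0\cC_0+\sum_{s\ge1}\alpha_s\cC_s$. The coefficients $\alpha_s$ are constant, because $K$ and the $\cC_s$ are parallel. Comparing \eqref{mu} with \eqref{CA} gives
\begin{equation}\label{prop}
D_{ab}(w_s^{-2})=\alpha_s\,\sigma^2\mu_{ab},\qquad 0\le s\le d,\quad a\ne b .
\end{equation}
In particular, $\gamma_{P_s}$ is St\"ackel exactly when $\alpha_s=0$.

\medskip\noindent\emph{Step 3: the two types.}
Suppose that only one $\alpha_s$ is nonzero. If $s=0$, then $B$ is not empty, since $K$ is not proportional to $\cG$. For any $s$, then, \eqref{iter} is a warped product with base of positive dimension and with fibre Hamiltonian $\cC_s$. By \eqref{mu} and \eqref{warpC}, the coordinates are St\"ackel on the base and conformally St\"ackel on the fibre. This is type I.

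Suppose instead that $\alpha_s\alpha_t\ne0$ for some $s\ne t$. By \eqref{prop}, Lemma \ref{lemtwo} applies to $P_s,P_t$ with $\beta=-\alpha_s/\alpha_t$. Its first part shows that $n=2$ and that none of $\alpha_0,\dots,\alpha_d$ vanishes. Its second part then applies to every pair of indices. It shows that the numbers $\alpha_s(P_s,P_s)$ are nonzero and that any two of them add up to zero. This is impossible for three numbers, so $d=1$.

Since $(P_0,P_0)=-\kappa_0$ and $(P_1,P_1)=\kappa_1$, we have $\kappa_0\kappa_1\ne0$ and $\alpha_0\kappa_0=\alpha_1\kappa_1$. So $K$ is proportional to $\kappa_1\cC_0-\kappa_0\cC_1$, and \eqref{prop} shows that $\hat g$ is St\"ackel. Now apply \eqref{warpC}. For two indices in $F_1$, the form $C_{ij}\cG_{F_1}$ is a multiple of $K$ with no part along $A$, so it vanishes. For two indices in $B$, the form $C_{ij}\cG_B+C_{ij}(\sigma^{-2})\cC_0$ is a multiple of $K$. As $K$ has no part along $B$ and is independent of $\cC_0$, both terms vanish. This is type II.

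\medskip\noindent\emph{Step 4: the converse.}
In either type, the stated form $K$ is a Killing tensor that is not proportional to $\cG$. Every $C_{ij}\cG$ is a multiple of $K$, by \eqref{warpC} and, in type II, \eqref{CA}. So $\cN_0$ lies in the span of $K$. By Corollary \ref{cormin}, $\cG$ separates with one side condition. In particular the constant $1=\sum_iG_is_{i1}$ is a multiplier.

Consider a warped product $g_B+w^2g_F$ of curvature $\kappa$, with $\dim B=b$ and $\dim F=m$. Then $\Delta=\Delta_B+m\,w^{-1}\langle dw,d\,\cdot\,\rangle+w^{-2}\Delta_F$, and
\[
w^{-m/2}\Delta_B(w^{m/2})=-\tfrac12mb\kappa+\tfrac14m(m-2)(\kappa_Fw^{-2}-\kappa).
\]
These two formulas give the operator identity
\begin{equation}\label{Ywarp}
w^{m/2}\,Y\,w^{-m/2}=Y_B+w^{-2}Y_F .
\end{equation}
Use it once in type I. In type II, use it for $g_A+w^2g_F$ and, if $B$ is not a point, again for $g$. Lemma \ref{lemY} applies to each factor, so $Y$ is separated. Hence so is $\Delta$, say $e^{-R}\Delta\,e^R=\sum_iG_i(\p_i^2+v_i(x^i))$. This means that $\Gamma=-2\,dR$ and that $e^{-R}\Delta(e^R)$ is a multiplier. By Proposition \ref{proptheta}, Theorem \ref{thmS}(b) holds with $V=0$. \qed

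\begin{remark}
By \eqref{warpC} and \eqref{CA}, a system of type I is St\"ackel exactly when it is St\"ackel on $F$ and $w^{-2}$ is a multiplier on $B$. A system of type II is St\"ackel exactly when it is St\"ackel for $g_A$. For non-St\"ackel systems the two types are disjoint. Indeed, $K$ then spans $\cN_0$, and it has one nonzero eigenvalue in type I but two distinct ones in type II.
\end{remark}

\section{Examples}

\begin{example}[Euclidean 3-space]
Type II requires $\kappa_0\ne0$, so it does not occur in $\mathbb E^3$. By Theorem \ref{thmclass}, the systems with true maximal nonregular $R$-separation in $\mathbb E^3$ are exactly the non-St\"ackel members of this list:
\begin{itemize}
\item cylinders over isothermal coordinates in a plane;
\item cones over isothermal coordinates on a sphere;
\item the systems obtained by rotating Cartesian, polar, parabolic or elliptic coordinates in a plane about an arbitrary line of that plane.
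\end{itemize}
In the last case \eqref{Ywarp} gives the side condition $(\p_\varphi^2+\frac14)\Psi=0$, where $\varphi$ is the angle of rotation.
\end{example}

\begin{example}[type II on the 3-sphere]
On the unit sphere in $\mathbb R^4$ put
\[
X_1+iX_2=\frac{2\xi}{1+|\xi|^2},\qquad X_3+iX_4=we^{i\varphi},\qquad w=\frac{1-|\xi|^2}{1+|\xi|^2},\qquad \xi\in\mathbb C,\quad 0<|\xi|<1 .
\]
Then $g=g_A+w^2d\varphi^2$ with $\kappa_0=\kappa_1=1$, and $\hat g=4|d(\xi^2)|^2/(1-|\xi^2|^2)^2$. The map $\xi\mapsto\xi^2$ is the Bohlin transformation, used in \cite{NP} to relate oscillator and Coulomb systems. Horocyclic coordinates for $\hat g$ are given by $\zeta=u+iv=i(1+\xi^2)/(1-\xi^2)$, that is,
\[
u=-\frac{X_1X_2}{1-X_1^2},\qquad v=\frac{\sqrt{X_3^2+X_4^2}}{1-X_1^2}.
\]
They are not St\"ackel for $g_A$. Indeed $(d\xi/d\zeta)^2$ has a pole at $\xi=0$, whereas by (K) the Killing tensors of $g_A$ are polynomial. By \eqref{Ywarp},
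\[
w^{1/2}\big(\Delta-\tfrac34\big)w^{-1/2}=(w^{-2}-1)\,v^2(\p_u^2+\p_v^2)+w^{-2}\big(\p_\varphi^2+\tfrac14\big).
\]
So for all $\omega$ and $n$, with $J_n$ the Bessel function,
\[
\Psi=(1-X_1^2)^{-1/2}\,e^{\omega u}J_n(\omega v)\,e^{in\varphi}\qquad\text{satisfies}\qquad\Delta\Psi=(1-n^2)\Psi .
\]
The side condition is $(\Delta-\p_\varphi^2-1)\Psi=0$. It ties the energy to an angular momentum. The cone over this system is of type II in $\mathbb E^4$.
\end{example}

\begin{example}[Theorem \ref{thmone} does not extend to $r=2$]
Sym's Dupin-cyclidic coordinates in $\mathbb E^3$ are not St\"ackel; see \cite[Section 8.5]{BCM}. With $\delta=a\cosh v-c\cos u$ and $b^2=a^2-c^2$, their Hamiltonian is
\[
\cG=\frac{\delta^2p_u^2}{b^2(a\cosh v-w)^2}+\frac{\delta^2p_v^2}{b^2(w-c\cos u)^2}+p_w^2,
\]
with side conditions $p_u^2$ and $p_v^2$. From \eqref{conn} we find $\theta=-2\,d\log\delta$, which is closed. After normalization, \eqref{Rfactor} gives the known factor $e^{-2R}=b^2(a\cosh v-w)(w-c\cos u)$. But $\cN$ has no basis of Killing tensors. Such a basis, together with $\cG$, would make $\nabla$ flat and the coordinates St\"ackel.
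\end{example}

\begin{example}[the form of the hypotheses]
In Theorem \ref{thmHJ}(c) it is not enough that the brackets vanish where the side conditions do. On the Heisenberg group, with $\{\pi_1,\pi_2\}=\pi_3$, take $\cL^1=\pi_1^2+\pi_2^2+\pi_3^2$, $\cL^2=\pi_2^2$ and $\cL^3=\pi_3^2$. All brackets vanish on $\cL^3=0$, yet there are no adapted coordinates.

In Theorem \ref{thmS}(c) arbitrary first-order terms cannot be allowed. For $t=u+v>0$ put
\[
L=\p_v^2-\p_u^2-\p_v,\qquad H'=\frac1{1+t}\big(\p_u^2+\p_v\,t\,\p_v\big)=\p_u^2+\p_v+\frac t{1+t}L .
\]
The operator $H'$ is symmetric for the measure $(1+t)\,du\,dv$, so it is conjugate to an operator $\Delta+V$. The symbols of $H'$ and $L$ are diagonal and independent, and $[H',L]=[t/(1+t),L]\,L$. But $\p_u\p_v\log(G_u/G_v)=t^{-2}\ne0$. So $\Gamma$ is not closed, and there is no $R$-separation in $u,v$.
\end{example}

\section{Conclusions}

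For every number of side conditions, orthogonal separation of the Hamilton--Jacobi equation and $R$-separation of the Schr\"odinger equation are governed by a generalized St\"ackel matrix, and both have a coordinate-free characterization. Apart from the choice of potential, the only obstruction to passing from the first to the second is $d\theta$. For one side condition, the condition $d\theta=0$ is restrictive enough to determine all systems on Riemannian spaces of constant curvature.

The following questions are not answered here.
\begin{itemize}
\item Which systems in constant curvature separate the Hamilton--Jacobi equation with one side condition but have $d\theta\ne0$?
\item What replaces Theorem \ref{thmclass} for two or more side conditions? The Dupin-cyclidic example shows that Killing tensors no longer suffice.
\item What replaces it in indefinite signature, where the polynomials of Lemma \ref{lemtwo} can have a common factor?
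\end{itemize}

\end{document}
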